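\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\SL}{\mathrm{SL}_2(\R)}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\gen}{gen}

\begin{document}

\title[Localization for radial quantum trees]{A short proof of Anderson
localization for radial random quantum trees}
\author{Claude}
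\date{Autonomous unpublished manuscript}

\begin{abstract}
Hislop and Post showed that two random models on radial metric trees, one
with random edge lengths and one with random Kirchhoff couplings, have pure
point spectrum, with eigenfunctions decaying at the rate given by the
Lyapunov exponent and the branching number. We give a short, self-contained
proof of this theorem, including the determination of the almost sure
spectrum. When Carmona's approximation of the spectral measure is integrated
over the first random parameter, it becomes an approximate identity centered
at the decaying solution. This observation replaces both the theory of
generalized eigenfunctions and the averaging of Weyl--Titchmarsh functions.
\end{abstract}

\maketitle

%======================================================================
\section{Introduction}
%======================================================================

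A quantum graph describes waves in a network of thin wires by a differential
operator on the edges, together with matching conditions at the vertices;
see~\cite{BK} for an introduction. Trees are a natural setting for the study
of disorder in such networks, because the result depends on how the disorder
is arranged. If all edge lengths of a regular tree fluctuate weakly and
independently, some absolutely continuous spectrum survives, as Aizenman,
Sims and Warzel proved~\cite{ASW}. If the disorder is \emph{radial}, that is,
constant in each generation, none does.

The second statement is due to Hislop and Post~\cite{HP}. They considered the
\emph{random length model} (RLM), where the edge lengths of successive
generations are independent and identically distributed, and the
\emph{random Kirchhoff model} (RKM), where the same is true of the coupling
constants at the vertices. Their main theorem
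\cite[Theorem~3.19]{HP} assumes a bounded single-site density supported on an
interval. It identifies the almost sure spectrum, shows that it is pure
point, and gives the decay rate $\gamma(\lambda)+\frac12\ln b$ for the
eigenfunctions, where $\gamma$ is the Lyapunov exponent and $b$ the branching
number. In this paper we give a simpler proof of all three assertions
(Theorem~\ref{thm:main}). We do not need the density to be bounded.

The proof in~\cite{HP} follows Kotani's method~\cite{Ko}, whose counterpart
for rank one perturbations is due to Simon and Wolff~\cite{SW};
see~\cite{Da} for an exposition, and~\cite{DSS} for the RKM without
branching. Once $\gamma>0$ is known, this method has two further parts.
Spectral averaging shows that almost every energy, in the sense of the
spectral measure, admits a decaying solution. An expansion in polynomially
bounded generalized eigenfunctions then shows that this solution satisfies
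the boundary condition. On a quantum graph both parts take considerable work,
and they occupy four appendices of~\cite{HP}.

A second proof was given by Damanik, Fillman and Sukhtaiev~\cite{DFS}; see
also~\cite{DFHKS}. It adapts~\cite{Bu}, and combines generalized
eigenfunctions with large deviation estimates and the elimination of double
resonances. It covers singular distributions and yields dynamical
localization, neither of which we consider. Nor do we treat the decorated
graphs studied in the later sections of~\cite{HP}.

Our argument uses none of these tools. Let $U_N(\lambda)$ be the transfer
matrix across $N$ generations, and let $e_\theta=(\sin\theta,\cos\theta)^\top$.
The spectral measure of the reduced half-line operator is the limit of
$\dd\lambda/(\pi|U_N(\lambda)e_0|^2)$. The first random parameter serves only
to turn the direction $\theta$ in which the solution enters the remaining
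product $B_{N-1}(\lambda)$. Integration over that parameter therefore
produces the measure
\[
  \frac{\dd\theta}{\pi|B_{N-1}(\lambda)e_\theta|^2}.
\]
This is a probability measure, and it converges to the point mass at the
direction of the decaying solution. So the spectral measure is carried by
the energies at which the Dirichlet solution \emph{is} the decaying one
(Theorem~\ref{thm:average}). Pure point spectrum and the exact decay rate
follow at once.

The ingredients have a long history. The limit formula for the spectral
measure is Carmona's~\cite{C83}, and he used approximations of this kind to
prove localization in~\cite{C82}. The computation closest to ours is that of
del Rio, Martinez and Schulz-Baldes~\cite[Section~3]{dRMS}. For Jacobi
matrices, they combine Carmona's formula with the same change of variables to
compare an averaged spectral measure with Lebesgue measure. What we add is to
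keep the parameter in the test function and to identify the limit, which is
what makes generalized eigenfunctions unnecessary. The symmetry reduction
comes from~\cite{NS,SS}, and Lemmas~\ref{lem:positive} and~\ref{lem:ruelle}
reproduce classical arguments of Furstenberg~\cite{Fu} and Ruelle~\cite{Ru}.
All of these are proved below in the form we need. Apart from basic operator
theory and measure theory, we quote only the Furstenberg--Kesten theorem,
which defines $\gamma$.

Section~\ref{sec:tree} introduces the operators, their half-line reduction
and their transfer matrices. In Section~\ref{sec:random} we find the almost
sure spectrum, show that $\gamma>0$, and prove the averaging formula and the
main theorem. Two standard deterministic facts, the symmetry reduction and
Carmona's formula, are proved in Appendices~\ref{app:reduction}
and~\ref{app:carmona}.

%======================================================================
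\section{Radial quantum trees and half-line operators}
\label{sec:tree}
%======================================================================

Everything in this section holds for each fixed configuration of the
parameters.

\subsection{The Hamiltonian on the tree}

Let $\Omega_1=[a_-,a_+]$ with $a_-<a_+$. Put $\Omega=\Omega_1^\N$, with the
product topology and the shift $(\tau\omega)_n=\omega_{n+1}$.

\begin{definition}
A parameter $a\in\Omega_1$ determines a length $\ell$ and a coupling constant
$q$ as follows.
\begin{enumerate}
\item In the \textbf{RLM}, $(\ell,q)=(a,0)$. Here we assume $a_->0$ and
$b\ge2$.
\item In the \textbf{RKM}, $(\ell,q)=(1,a)$. Here $b\ge1$.
\end{enumerate}
For $\omega\in\Omega$ we write $(\ell_n,q_n)$ for the pair determined by
$\omega_n$, and set $t_n=\ell_1+\dots+\ell_n$, $t_0=0$. The smallest
admissible length is denoted by $\ell_-$.
\end{definition}

The metric tree $\Gamma=\Gamma(\omega)$ has a root $o$ of degree one. Every
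other vertex has one incoming edge and $b$ outgoing edges. The $b^{n-1}$
edges of generation $n$ have length $\ell_n$ and end at the vertices of
generation $n$. Derivatives are taken edge by edge, in the direction away
from $o$.

The Hamiltonian is $H(\omega)f=-f''$. Its domain consists of the continuous
functions with $f,f',f''\in L^2(\Gamma)$, $f(o)=0$, and
\begin{equation}\label{eq:kirchhoff}
  \sum_{e\text{ outgoing}}f_e'(v)-f_{\mathrm{in}}'(v)=q_nf(v)
\end{equation}
at each vertex $v$ of generation $n\ge1$. It is the self-adjoint operator of
the form $\|f'\|^2+\sum_vq_{\gen v}|f(v)|^2$. This form is closed and
semibounded by the Sobolev inequality on each edge.

\subsection{Reduction to the half-line}

Put
\[
  D=\begin{pmatrix}b^{1/2}&0\\0&b^{-1/2}\end{pmatrix},\qquad
  S(q)=\begin{pmatrix}1&0\\q&1\end{pmatrix}.
\]
Let $h(\omega)g=-g''$ in $L^2(\R_+)$, defined on the functions with
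$g,g',g''\in L^2$ (derivatives taken between the points $t_n$), $g(0)=0$, and
\begin{equation}\label{eq:vertex}
  \begin{pmatrix}g\\g'\end{pmatrix}(t_n+)
  =DS(q_n)\begin{pmatrix}g\\g'\end{pmatrix}(t_n-),\qquad n\ge1.
\end{equation}
This operator is self-adjoint for the same reason. Its form is
$\|g'\|^2+\sum_nq_n|g(t_n-)|^2$, on piecewise $H^1$ functions with $g(0)=0$
and $g(t_n+)=b^{1/2}g(t_n-)$.

We lift functions from $\R_+$ to $\Gamma$ as follows. On the edges of
generation $n$ set $(J_og)(x)=b^{-(n-1)/2}g(d(o,x))$. Next fix an orthonormal
basis of $\{\zeta\in\C^b:\sum_j\zeta_j=0\}$. For $\zeta$ in this basis and a
vertex $v$ of generation $k\ge1$, set
\begin{equation}\label{eq:lift}
  (J_{v,\zeta}g)(x)=\zeta_j\,b^{-(n-k-1)/2}g(d(v,x))
\end{equation}
if $x$ lies on an edge of generation $n$ in the $j$th branch leaving $v$, and
$(J_{v,\zeta}g)(x)=0$ elsewhere.

\begin{lemma}\label{lem:reduction}
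The maps $J_o$ and $J_{v,\zeta}$ together form a unitary equivalence
\[
  H(\omega)\cong h(\omega)\oplus\bigoplus_{k\ge1}
  h(\tau^k\omega)^{\oplus\, b^{k-1}(b-1)}.
\]
\end{lemma}

The proof is in Appendix~\ref{app:reduction}.

\subsection{Transfer matrices and the spectral measure}

For $\lambda\in\R$ let $c=\cos(\sqrt\lambda\,\ell)$ and
$s=\sin(\sqrt\lambda\,\ell)/\sqrt\lambda$. These are real entire functions of
$\lambda$, and $c^2+\lambda s^2=1$. The transfer matrix of one generation is
\begin{equation}\label{eq:T}
  T_\lambda(a)=DS(q)R_\lambda(\ell)\in\SL,\qquad
  R_\lambda(\ell)=\begin{pmatrix}c&s\\-\lambda s&c\end{pmatrix}.
\end{equation}
With $e_\theta=(\sin\theta,\cos\theta)^\top$ we have
\begin{equation}\label{eq:column}
  T_\lambda(a)e_0=\begin{pmatrix}b^{1/2}s\\b^{-1/2}(c+qs)\end{pmatrix},
  \qquad \tr T_\lambda(a)=\frac{(b+1)c+qs}{b^{1/2}}.
\end{equation}
Write
\[
  U_n(\omega,\lambda)=T_\lambda(\omega_n)\cdots T_\lambda(\omega_1),\qquad
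  r_n(\omega,\lambda)=|U_n(\omega,\lambda)e_0|.
\]

The \emph{Dirichlet solution} $u_\lambda$ solves $-u''=\lambda u$
and~\eqref{eq:vertex}, with $u(0)=0$ and $u'(0)=1$. Its data at $t_n+$ are
$U_ne_0$. The lengths lie in a compact subset of $(0,\infty)$, so
\begin{equation}\label{eq:compare}
  \|u_\lambda\|_{L^2(t_n,t_{n+1})}\asymp
  \sup_{(t_n,t_{n+1})}\bigl(|u_\lambda|+|u_\lambda'|\bigr)\asymp r_n,
\end{equation}
with constants independent of $n$ and $\omega$. Thus $\lambda$ is an
eigenvalue of $h(\omega)$ if and only if $\sum_nr_n^2<\infty$, and then
$u_\lambda$ spans the eigenspace.

\begin{lemma}[Carmona's formula]\label{lem:carmona}
The measures
\[
  \rho_{\omega,N}(\mathrm d\lambda)
  =\frac{\dd\lambda}{\pi\,r_N(\omega,\lambda)^2}
\]
are bounded on each compact set, uniformly in $\omega$ and $N$. As
$N\to\infty$ they converge vaguely to a measure $\rho_\omega$ which has the
same null sets as the spectral resolution of $h(\omega)$.
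\end{lemma}

The proof is in Appendix~\ref{app:carmona}. For $g\in C_c(\R)$, the function
$\omega\mapsto\int g\dd\rho_\omega$ is a pointwise limit of continuous
functions. Hence $\omega\mapsto\rho_\omega$ is a Borel kernel, and Fubini's
theorem applies to it.

%======================================================================
\section{Random quantum trees and localization}
\label{sec:random}
%======================================================================

From now on $\Omega$ carries the product measure $\Prob=\Prob_1^\N$, where
$\Prob_1$ is absolutely continuous. As in~\cite{HP}, the support of $\Prob_1$
is all of $\Omega_1$.

\subsection{The almost sure spectrum}

Define
\begin{equation}\label{eq:Sigma}
  \Sigma(a)=\{\lambda\in\R:|\tr T_\lambda(a)|\le2\text{ or }s=0\},
  \qquad \Sigma=\bigcup_{a\in\Omega_1}\Sigma(a).
\end{equation}
One inclusion in the next theorem comes from an invariant cone, and the other
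from the usual Weyl sequences~\cite{KS}.

\begin{theorem}\label{thm:spectrum}
We have $\sigma(H(\omega))\subset\Sigma$ for every $\omega$. Equality holds
if $\{\tau^k\omega\}_{k\ge0}$ is dense in $\Omega$, and hence almost surely.
\end{theorem}

\begin{proof}
Let $\lambda\notin\Sigma$. For $\kappa\in\R$, the conjugate
$M=S(b^{-1/2}\kappa)T_\lambda(a)S(b^{-1/2}\kappa)^{-1}$ has the entries
\[
  m_{11}=b^{1/2}c-\kappa s,\qquad m_{12}=b^{1/2}s\ne0,\qquad
  m_{22}=\tr T_\lambda(a)-m_{11}.
\]
We claim that one choice of $\kappa$ gives $m_{11}m_{22}>1$ for all
$a\in\Omega_1$. In the RKM, $c$ and $s$ do not depend on $a$, and the trace
has constant sign on the interval $\Omega_1$. Choose $\kappa$ so that
$m_{11}$ equals this sign. Then $m_{11}m_{22}=|\tr T_\lambda(a)|-1>1$. In the
RLM,
\[
  m_{11}m_{22}-1=\kappa cs\,(b^{1/2}-b^{-1/2})-(\kappa^2+\lambda)s^2.
\]
If $\lambda\le0$, then $cs>0$ and any small $\kappa>0$ works. If $\lambda>0$,
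then $cs$ has no zero on $\Omega_1$, and we take
$\kappa=\sqrt\lambda\,\sgn(cs)$. The right side becomes
$\sqrt\lambda|s|\bigl((b^{1/2}-b^{-1/2})|c|-2\sqrt\lambda|s|\bigr)$. This is
positive because
\[
  (b^{1/2}-b^{-1/2})^2c^2-4\lambda s^2=(\tr T_\lambda(a))^2-4>0.
\]

Keep this $\kappa$. By compactness there are $\delta>0$ and an open interval
$I\ni\lambda$ such that $m_{11}m_{22}\ge1+\delta$ and $|m_{12}|\ge\delta$ on
$\Omega_1\times I$. The sign $\eps$ of $m_{11}m_{12}$ is constant there.
Since $m_{12}m_{21}=m_{11}m_{22}-1>0$, the products $m_{11}m_{21}$ and
$m_{12}m_{22}$ also have sign $\eps$. So $(y',z')^\top=M(y,z)^\top$ satisfies
\[
  \eps y'z'=|m_{11}m_{21}|\,y^2+(2m_{11}m_{22}-1)\,\eps yz
            +|m_{12}m_{22}|\,z^2.
\]
Start from $e_0$, which is fixed by $S(b^{-1/2}\kappa)$. After one step
$\eps yz$ is bounded below by a positive constant, and each later step
multiplies it by at least $1+2\delta$. Hence $r_N\to\infty$ uniformly on $I$,
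and $\rho_\omega(I)=0$. This holds for every $\omega$, so
$\lambda\notin\sigma(H(\omega))$ by Lemma~\ref{lem:reduction}.

Now let $\lambda\in\Sigma(a)$, and suppose the orbit of $\omega$ is dense.
Fix $k\ge0$ and $N\ge2$, and write $r_n=r_n(\tau^k\omega,\lambda)$. Translate
the Dirichlet solution for $\tau^k\omega$ so that it starts at $t_k$.
Multiply it by a smooth cutoff which rises from $0$ to $1$ inside
$(t_k,t_{k+1})$ and returns to $0$ inside $(t_{k+N},t_{k+N+1})$. The result
is in the domain of $h(\omega)$, and~\eqref{eq:compare} gives
\begin{equation}\label{eq:weyl1}
  \dist\bigl(\lambda,\sigma(H(\omega))\bigr)^2
  \le C\,\frac{r_0^2+r_N^2}{r_1^2+\dots+r_{N-1}^2},
\end{equation}
with $C$ independent of $k$ and $N$. If $b>1$, then $h(\tau^k\omega)$ is
itself a summand of $H(\omega)$. The cutoff on the left can then be omitted,
which gives
\begin{equation}\label{eq:weyl2}
  \dist\bigl(\lambda,\sigma(H(\omega))\bigr)\le Cr_N.
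\end{equation}
By density and continuity, we may replace $r_n$ by $|T_\lambda(a)^ne_0|$ in
both bounds. If $|\tr T_\lambda(a)|\le2$, this sequence is comparable either
to $1$ or to $n+1$, so the right side of~\eqref{eq:weyl1} tends to $0$.
Otherwise $s=0$ and $b>1$. The sequence then equals $b^{-n/2}$,
and~\eqref{eq:weyl2} applies.
\end{proof}

\begin{remark}\label{rem:bands}
The proof also works for $\Omega_1=\{a\}$. So $\Sigma(a)$ is the spectrum of
the periodic operator $h(a,a,\dots)$, and $\Sigma$ is the union of the
periodic spectra, as in \cite[Theorem~3.4]{HP}. The explicit descriptions
given there follow from~\eqref{eq:column}.
\begin{enumerate}
\item In the RLM, put $\vartheta=\arccos(2b^{1/2}/(b+1))$. Then
\[
  \Sigma=\bigcup_{k\ge1}
  \Bigl[\frac{(\pi(k-1)+\vartheta)^2}{a_+^2},
        \frac{(\pi k-\vartheta)^2}{a_-^2}\Bigr]
  \cup\Bigl[\frac{\pi^2k^2}{a_+^2},\frac{\pi^2k^2}{a_-^2}\Bigr].
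\]
(The formula for $\vartheta$ printed in the arXiv version of~\cite{HP} has
$b$ where its transfer matrix requires $b^{1/2}$.)

\item In the RKM, put $\mu=\sqrt\lambda$. For $s\ne0$, the condition
$|\tr T_\lambda(q)|\le2$ says that $q$ lies between the two numbers
\[
  \frac{-(b+1)c\pm2b^{1/2}}s
  =\frac{(b^{1/2}\pm1)^2}2\,\mu\tan\frac\mu2
  -\frac{(b^{1/2}\mp1)^2}2\,\mu\cot\frac\mu2 .
\]
Both are strictly increasing in $\lambda$ on each component of
$\R\setminus\{\pi^2k^2:k\ge1\}$, and the trace changes sign across each
component. So the closure of the $k$th component contains one band $B_k(q)$,
whose endpoints increase with $q$, and
\[
  \Sigma=\bigcup_{k\ge1}\bigl[\min B_k(a_-),\max B_k(a_+)\bigr]
  \cup\{\pi^2k^2\}.
\]
At $\pi^2k^2$ the function $s$ has a simple zero and $c^2-1$ a double zero.
Hence a gap adjoins $\pi^2k^2$ if $b>1$ or $0\notin\Omega_1$.
\end{enumerate}
\end{remark}

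\subsection{Lyapunov exponents}

The Furstenberg--Kesten theorem~\cite{FK} on products of independent,
identically distributed bounded matrices states that, for each fixed
$\lambda$,
\begin{equation}\label{eq:FK}
  \frac1n\ln\|U_n(\omega,\lambda)\|\longrightarrow
  \gamma(\lambda):=\lim_{n\to\infty}\frac1n\,\E\ln\|U_n(\cdot,\lambda)\|
  \quad\text{almost surely.}
\end{equation}
We work on the open set of energies
\[
  \Lambda=(0,\infty)\ \text{ in the RLM},\qquad
  \Lambda=\R\setminus\{\pi^2k^2:k\ge1\}\ \text{ in the RKM}.
\]
The set $\Sigma\setminus\Lambda$ is empty in the RLM and countable in the
RKM.

A matrix $A\in\SL$ acts on the projective line $\mathrm P=\R/\pi\Z$ by
$Ae_\theta\parallel e_{A\cdot\theta}$. Since $\det A=1$, the map
$\theta\mapsto A\cdot\theta$ has derivative $|Ae_\theta|^{-2}$. In
particular,
\begin{equation}\label{eq:jacobian}
  \int_{\mathrm P}\frac{\dd\theta}{\pi|Ae_\theta|^2}=1.
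\end{equation}

\begin{lemma}\label{lem:positive}
For every $\lambda\in\Lambda$ we have $\gamma(\lambda)>0$.
\end{lemma}

\begin{proof}
The operators $(V_Af)(\theta)=f(A\cdot\theta)/|Ae_\theta|$ are unitary on
$L^2(\mathrm P,\mathrm d\theta/\pi)$, and $V_{AB}=V_BV_A$. Write
$T=T_\lambda(\omega_1)$ and consider the contraction $K=\E V_T$. By
independence and Jensen's inequality,
\[
  \|K^n\|\ge\E\langle1,V_{U_n}1\rangle\ge\E\|U_n\|^{-1}
  \ge\exp(-\E\ln\|U_n\|).
\]
Suppose $\gamma(\lambda)=0$. Then $K$ has spectral radius $1$, so it has an
approximate eigenvalue $z$ with $|z|=1$. Choose unit vectors $f_j$ with
$Kf_j-zf_j\to0$. Then
\[
  \E\|V_Tf_j-zf_j\|^2=2-2\operatorname{Re}\langle zf_j,Kf_j\rangle\to0.
\]
Put $\nu_j=|f_j|^2\dd\theta/\pi$. The image of $\nu_j$ under $T^{-1}$ is
$|V_Tf_j|^2\dd\theta/\pi$, so for continuous $g$,
\[
  \E\,\Bigl|\int g(T^{-1}\cdot\theta)\dd\nu_j-\int g\dd\nu_j\Bigr|
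  \le2\|g\|_\infty\,\E\|V_Tf_j-zf_j\|\to0.
\]
A weak limit point $\nu$ of $(\nu_j)$ is therefore a probability measure
invariant under $T_\lambda(a)$ for $\Prob_1$-almost every $a$. By continuity
it is invariant for every $a\in\Omega_1$.

No such measure exists. In the RLM, $\nu$ is invariant under
$T_\lambda(a)^{-1}T_\lambda(a')=R_\lambda(a'-a)$, hence under all
$R_\lambda(t)$, and hence under $D$. The group $\{R_\lambda(t)\}$ is
transitive on $\mathrm P$, whereas a $D$-invariant probability measure is
carried by the two coordinate axes. In the RKM, $\nu$ is invariant under the
shear $T_\lambda(a')T_\lambda(a)^{-1}=S((a'-a)/b)$, so it is the point mass at
the direction of $e_0$. But $T_\lambda(a)$ moves this direction, because
$s\ne0$.
\end{proof}

\begin{lemma}\label{lem:ruelle}
Let $A_n\in\SL$, with $\sup_n\|A_{n+1}A_n^{-1}\|<\infty$ and
$\frac1n\ln\|A_n\|\to\gamma>0$. Then there is a unit vector $\xi$ with
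$\frac1n\ln|A_n\xi|\to-\gamma$.
\end{lemma}

\begin{proof}
Choose unit vectors $\xi_n$ with $|A_n\xi_n|=\|A_n\|^{-1}$ and
$\langle\xi_n,\xi_{n+1}\rangle\ge0$. Then
\[
  |\xi_{n+1}-\xi_n|\le\sqrt2\,|\det(A_n\xi_n,A_n\xi_{n+1})|
  \le C\|A_n\|^{-1}\|A_{n+1}\|^{-1}.
\]
So $\xi_n$ has a limit $\xi$, and $|\xi-\xi_n|\le e^{-2\gamma n+o(n)}$. Now
use $\|A_n\|^{-1}\le|A_n\xi|\le\|A_n\|^{-1}+\|A_n\|\,|\xi-\xi_n|$.
\end{proof}

\subsection{Averaging over the first generation}

We come to the central step. Write $\omega=(a,\hat\omega)$, where
$a=\omega_1$ and $\hat\omega=\tau\omega$. Fix $\hat\omega$, and abbreviate
$B_n(\lambda)=U_n(\hat\omega,\lambda)$ and $\rho_a=\rho_{(a,\hat\omega)}$.

Let $\theta(a,\lambda)$ be a smooth choice of the angle of the vector
$v=T_\lambda(a)e_0$. From~\eqref{eq:column},
\begin{equation}\label{eq:w}
  |v|^2\,|\partial_a\theta|=|\det(v,\partial_av)|=w(\lambda):=
  \begin{cases}1&\text{in the RLM},\\ s^2&\text{in the RKM}.\end{cases}
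\end{equation}
The function $w$ is continuous and positive on $\Lambda$.

\begin{theorem}\label{thm:average}
Let $G\subset\Lambda$ be a Borel set of full Lebesgue measure in $\Lambda$.
Suppose that for each $\lambda\in G$ there is $\theta_*(\lambda)\in\mathrm P$
with $B_n(\lambda)e_{\theta_*(\lambda)}\to0$. Then, for every Borel function
$\varphi\ge0$ on $(a_-,a_+)\times\Lambda$,
\begin{equation}\label{eq:average}
  \int_{a_-}^{a_+}\!\!\int_\Lambda\varphi(a,\lambda)\,
  \rho_a(\mathrm d\lambda)\dd a
  =\int_G\ \sum_{a:\ T_\lambda(a)e_0\,\parallel\,e_{\theta_*(\lambda)}}
  \varphi(a,\lambda)\,\frac{\dd\lambda}{w(\lambda)}.
\end{equation}
In particular, for Lebesgue almost every $a$, the measure $\rho_a|_\Lambda$
is carried by the set of $\lambda\in G$ with
$T_\lambda(a)e_0\parallel e_{\theta_*(\lambda)}$.
\end{theorem}

\begin{proof}
Let $\lambda\in G$. Since $B_n$ preserves determinants,
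\begin{equation}\label{eq:delta}
  \frac1{|B_ne_\theta|^2}\le
  \frac{|B_ne_{\theta_*}|^2}{\sin^2(\theta-\theta_*)}.
\end{equation}
The right side tends to $0$ uniformly outside any neighborhood of $\theta_*$.
In view of~\eqref{eq:jacobian}, the measures
$\dd\theta/(\pi|B_ne_\theta|^2)$ converge weakly to the point mass at
$\theta_*$.

First take $\varphi$ continuous with compact support, and put
\[
  \Phi_\lambda(\theta)=\sum_{a:\ \theta(a,\lambda)=\theta\bmod\pi}
  \varphi(a,\lambda).
\]
By~\eqref{eq:w}, $a\mapsto\theta(a,\lambda)$ is a diffeomorphism of
$(a_-,a_+)$ onto an interval whose length is locally bounded in $\lambda$.
So the number of terms is locally bounded in $\lambda$, and $\Phi_\lambda$ is
continuous on $\mathrm P$. We have
$r_N=|v|\,|B_{N-1}e_{\theta(a,\lambda)}|$. Changing variables from $a$ to
$\theta$ therefore gives
\[
  \int_{a_-}^{a_+}\frac{\varphi(a,\lambda)\dd a}{\pi r_N^2}
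  =\frac1{w(\lambda)}\int_{\mathrm P}
   \frac{\Phi_\lambda(\theta)\dd\theta}{\pi|B_{N-1}e_\theta|^2}
  \longrightarrow\frac{\Phi_\lambda(\theta_*(\lambda))}{w(\lambda)}.
\]
By~\eqref{eq:jacobian}, these integrals are bounded uniformly in $N$ and
$\lambda$, and they vanish for $\lambda$ outside a compact set. Integrate
over $\lambda$ and use dominated convergence. On the left,
Lemma~\ref{lem:carmona} identifies the limit with the left side
of~\eqref{eq:average}. This proves~\eqref{eq:average} for such $\varphi$.

The sum in~\eqref{eq:average} is Borel in $\lambda$ for continuous compactly
supported $\varphi$, being a pointwise limit of continuous functions. By the
monotone class theorem it is Borel for all Borel $\varphi\ge0$. The two sides
of~\eqref{eq:average} thus define Radon measures that agree on $C_c$, and so
they are equal.

Finally, \eqref{eq:delta} shows that for $\lambda\in G$ the relation
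$T_\lambda(a)e_0\parallel e_{\theta_*(\lambda)}$ is equivalent to $r_N\to0$.
It therefore defines a Borel subset of $(a_-,a_+)\times G$. Take for
$\varphi$ the indicator function of the complement of this subset in
$(a_-,a_+)\times\Lambda$.
\end{proof}

\subsection{Localization on the tree}

Let $\Gamma_n$ be the union of the open edges of generation $n$. Put
$\bar\ell=\E\ell_1$ and $\beta(\lambda)=\gamma(\lambda)+\frac12\ln b$.

\begin{theorem}\label{thm:main}
Consider the RLM with $b\ge2$ or the RKM with $b\ge1$, and let the
single-site distribution be absolutely continuous with support $[a_-,a_+]$.
Then the following hold almost surely.
\begin{enumerate}
\item The spectrum of $H(\omega)$ is the set $\Sigma$ of~\eqref{eq:Sigma} and
Remark~\ref{rem:bands}.
\item The operator $H(\omega)$ has an orthonormal basis of eigenfunctions.
The basis can be chosen so that each member $f$, with eigenvalue $\lambda$,
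satisfies $\gamma(\lambda)>0$ and
\begin{equation}\label{eq:rate}
  \lim_{n\to\infty}\frac1n\ln\sup_{\Gamma_n}\bigl(|f|+|f'|\bigr)
  =-\beta(\lambda).
\end{equation}
Consequently, for each $\eps>0$ there is $C_\eps$ such that
\begin{equation}\label{eq:metric}
  |f(x)|+|f'(x)|\le
  C_\eps\,e^{-(\beta(\lambda)/\bar\ell-\eps)\,d(o,x)}.
\end{equation}
\item Every eigenfunction satisfies \eqref{eq:rate} and~\eqref{eq:metric},
except possibly those with eigenvalue $\pi^2k^2$ in the RKM with $b>1$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion is Theorem~\ref{thm:spectrum}.

For $\hat\omega\in\Omega$, let $G(\hat\omega)$ be the set of
$\lambda\in\Lambda$ such that
$\frac1n\ln\|U_n(\hat\omega,\lambda)\|\to\gamma(\lambda)$ and $\lambda$ is
not an eigenvalue of any $h(\tau^k\hat\omega)$, $k\ge0$. Both conditions are
Borel in $(\hat\omega,\lambda)$, and the second excludes only countably many
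energies. By~\eqref{eq:FK} and Fubini's theorem, $G(\hat\omega)$ has full
Lebesgue measure in $\Lambda$ for almost every $\hat\omega$. For
$\lambda\in G(\hat\omega)$, Lemmas~\ref{lem:positive} and~\ref{lem:ruelle}
supply a direction $\theta_*(\lambda)$ that decays at the exact rate
$\gamma(\lambda)>0$.

Apply Theorem~\ref{thm:average} with $G=G(\hat\omega)$, and recall that
$\Prob_1$ is absolutely continuous. For almost every $\omega$ and
$\rho_\omega$-almost every $\lambda\in\Lambda$, we obtain
\begin{gather}
  \frac1n\ln r_n(\omega,\lambda)\to-\gamma(\lambda)<0,\label{eq:decay}\\
  \lambda\text{ is not an eigenvalue of }h(\tau^k\omega)
  \text{ for any }k\ge1.\label{eq:distinct}
\end{gather}
Every $\lambda$ satisfying~\eqref{eq:decay} is an eigenvalue of $h(\omega)$,
and there are only countably many eigenvalues. The set
$\Sigma\setminus\Lambda$ is countable as well. So $\rho_\omega$ is carried by
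a countable set, and $h(\omega)$ has pure point spectrum. Each eigenvalue is
an atom of $\rho_\omega$, so \eqref{eq:decay} and~\eqref{eq:distinct} hold at
\emph{every} eigenvalue in $\Lambda$.

The remaining energies are $\lambda=\pi^2k^2$ in the RKM. There
$T_\lambda(a)=\pm DS(a)$ is triangular, so $\gamma(\lambda)=\frac12\ln b$ and
$r_n=b^{-n/2}$. Such a $\lambda$ is an eigenvalue exactly when $b>1$,
and~\eqref{eq:decay} then holds too.

Since $\tau$ preserves $\Prob$, almost surely these conclusions hold for all
$\tau^k\omega$ at once. By Lemma~\ref{lem:reduction}, the lifts of the
normalized eigenfunctions of the half-line operators form an orthonormal
basis of eigenfunctions of $H(\omega)$. Formulas \eqref{eq:lift},
\eqref{eq:compare} and~\eqref{eq:decay} give~\eqref{eq:rate} for each of
them. The law of large numbers gives $t_n/n\to\bar\ell$, and
hence~\eqref{eq:metric}.

If $\lambda\in\Lambda$, then by~\eqref{eq:distinct} at most one $k$ makes
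$\lambda$ an eigenvalue of $h(\tau^k\omega)$. So an eigenfunction of
$H(\omega)$ at $\lambda$ is a finite linear combination of lifts of one
function $u_\lambda$, all starting in generation $k$. On each branch leaving
that generation it equals a constant times
$b^{-n/2}u_\lambda(d(o,x)-t_k)$, $x\in\Gamma_n$, and these constants are not
all zero. Thus it satisfies~\eqref{eq:rate}.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} makes two points in the statement of
\cite[Theorem~3.19]{HP} precise.
\begin{enumerate}
\item The exponent $\gamma$, here as in~\cite{HP}, is measured per
generation. Decay per generation and decay per unit length are identified in
\cite[Remark~3.18]{HP}. In the RKM they agree, since $\bar\ell=1$. In the RLM
the conversion factor $\bar\ell$ in~\eqref{eq:metric} is needed,
because~\eqref{eq:rate} is an equality.
\item The exception in the third assertion cannot be removed. Let $b>1$ in
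the RKM. Choose vertices $v_j$ of generation $j\ge2$ with disjoint forward
subtrees, and let $f_j$ be a normalized lift at $v_j$ with eigenvalue
$\pi^2k^2$. Then $\sum_jf_j/j$ is an eigenfunction that does not decay
exponentially. At these energies the decay statement can only refer to a
basis.
\end{enumerate}
\end{remark}

\appendix

%======================================================================
\section{The symmetry reduction}
\label{app:reduction}
%======================================================================

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
For $t\in(t_{n-1},t_n)$, the values of a function at distance $t$ from the
root form a vector in $(\C^b)^{\otimes(n-1)}$. Put
$\mathbf 1=b^{-1/2}(1,\dots,1)$, and label each vertex $v$ of generation $k$
by a standard basis vector $\delta_v$ of $(\C^b)^{\otimes(k-1)}$. At distance
$t$, the functions $J_og$ and $J_{v,\zeta}g$ take the values
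\[
  g(t)\,\mathbf 1^{\otimes(n-1)}\qquad\text{and}\qquad
  g(t-t_k)\,\delta_v\otimes\zeta\otimes\mathbf 1^{\otimes(n-k-1)}
  \quad(1\le k<n).
\]
The tensors appearing here are orthonormal. There are
$1+\sum_{k=1}^{n-1}b^{k-1}(b-1)=b^{n-1}$ of them, so they form a basis. The
sum of the lifts is therefore unitary.

Let $g$ be in the domain of $h(\tau^k\omega)$. At $v$, the lift
$J_{v,\zeta}g$ is continuous because $g(0)=0$, and it
satisfies~\eqref{eq:kirchhoff} because $\sum_j\zeta_j=0$. At later vertices,
continuity and~\eqref{eq:kirchhoff} follow from the two rows
of~\eqref{eq:vertex}. The same holds for $J_o$. Thus the closed operator
$H(\omega)$ extends the image of the direct sum. Both are self-adjoint, so
they coincide.
\end{proof}

%======================================================================
\section{The limit formula for the spectral measure}
\label{app:carmona}
%======================================================================

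\begin{proof}[Proof of Lemma~\ref{lem:carmona}]
We suppress $\omega$. Write $U_Ne_0=r_Ne_{\theta_N(\lambda)}$ with $\theta_N$
smooth, and let a dot denote $\partial_\lambda$. For $u=u_\lambda$, the
Wronskian $u'\dot u-u\dot u'$ vanishes at $0$ and has derivative $u^2$ on
each edge. It is continuous across the vertices, since $\det DS(q)=1$.
Evaluating it at $t_N+$ gives
\begin{equation}\label{eq:pruefer}
  r_N^2\,\dot\theta_N=\|u_\lambda\|^2_{L^2(0,t_N)}.
\end{equation}

For $\alpha\in[0,\pi)$, let $h_{N,\alpha}$ be the truncation of $h$ to
$(0,t_N)$ with the boundary condition
$DS(q_N)(g,g')^\top(t_N-)\in\C e_\alpha$. This is a Robin or Dirichlet
condition, so $h_{N,\alpha}$ is self-adjoint with compact resolvent. Its
eigenfunctions are the $u_\lambda$ with $\theta_N(\lambda)=\alpha\bmod\pi$.

Let $f\in L^2$ be supported in $[0,t_N]$, and put
$\hat f(\lambda)=\int fu_\lambda\dd x$. The spectral measure of $f$ for
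$h_{N,\alpha}$ is
\[
  \mu_{f,N,\alpha}=\sum_{\lambda:\ \theta_N(\lambda)=\alpha\bmod\pi}
  \frac{|\hat f(\lambda)|^2}{\|u_\lambda\|^2_{L^2(0,t_N)}}\,\delta_\lambda.
\]
Change variables from $\alpha$ to $\lambda$, using~\eqref{eq:pruefer}. This
gives
\begin{equation}\label{eq:alpha}
  \frac1\pi\int_0^\pi\mu_{f,N,\alpha}\dd\alpha=|\hat f|^2\rho_N,
\end{equation}
a measure of total mass $\|f\|^2$.

Now fix $f$ with compact support and $z\in\C\setminus\R$, and put
$\psi=(h-z)^{-1}f$. Let $\chi$ be a translate of a fixed smooth cutoff,
falling from $1$ to $0$ inside $(t_{N-1},t_{N-1}+\ell_-)$. Then $\chi\psi$
lies in the domain of every $h_{N,\alpha}$, and for large $N$,
\[
  (h_{N,\alpha}-z)\chi\psi=f-2\chi'\psi'-\chi''\psi.
\]
The last two terms tend to $0$ in $L^2$, because $\psi,\psi'\in L^2$. Hence
$\langle f,(h_{N,\alpha}-z)^{-1}f\rangle\to\langle f,(h-z)^{-1}f\rangle$
uniformly in $\alpha$. Convergence of Stieltjes transforms
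and~\eqref{eq:alpha} show that $|\hat f|^2\rho_N$ converges weakly to the
spectral measure $\mu_f$ of $f$ for $h$.

Let $I$ be a compact interval, and take for $f$ the indicator function of
$(0,\delta)$. If $\delta\le\ell_-$ is small enough, then $\hat f$ is positive
on $I$ and does not depend on $\omega$. So
$\rho_N(I)\le\delta/\min_I\hat f^2$, and $\rho_N$ has a vague limit $\rho$.
It follows that $\mu_f=|\hat f|^2\rho$ for every compactly supported $f$.
Such $f$ are dense in $L^2(\R_+)$, and on each compact interval some $\hat f$
has no zero. Therefore $\rho$ and the spectral resolution of $h$ have the
same null sets.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ASW} M.~Aizenman, R.~Sims and S.~Warzel, \emph{Absolutely continuous
spectra of quantum tree graphs with weak disorder}, Comm. Math. Phys.
\textbf{264} (2006), 371--389.

\bibitem{BK} G.~Berkolaiko and P.~Kuchment, \emph{Introduction to quantum
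graphs}, Amer. Math. Soc., Providence, RI, 2013.

\bibitem{Bu} V.~Bucaj, D.~Damanik, J.~Fillman, V.~Gerbuz, T.~VandenBoom,
F.~Wang and Z.~Zhang, \emph{Localization for the one-dimensional Anderson
model via positivity and large deviations for the Lyapunov exponent}, Trans.
Amer. Math. Soc. \textbf{372} (2019), 3619--3667.

\bibitem{C82} R.~Carmona, \emph{Exponential localization in one dimensional
disordered systems}, Duke Math. J. \textbf{49} (1982), 191--213.

\bibitem{C83} R.~Carmona, \emph{One-dimensional Schr\"odinger operators with
random or deterministic potentials: new spectral types}, J. Funct. Anal.
\textbf{51} (1983), 229--258.

\bibitem{Da} D.~Damanik, \emph{A short course on one-dimensional random
Schr\"odinger operators}, arXiv:1107.1094.

\bibitem{DFHKS} D.~Damanik, J.~Fillman, M.~Helman, J.~Kesten and
S.~Sukhtaiev, \emph{Random Hamiltonians with arbitrary point interactions},
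arXiv:1907.09530.

\bibitem{DFS} D.~Damanik, J.~Fillman and S.~Sukhtaiev, \emph{Localization for
Anderson models on metric and discrete tree graphs}, Math. Ann. \textbf{376}
(2020), 1337--1393; arXiv:1902.07290.

\bibitem{dRMS} R.~del Rio, C.~Martinez and H.~Schulz-Baldes, \emph{Spectral
averaging techniques for Jacobi matrices}, J. Math. Phys. \textbf{49} (2008),
023507; arXiv:0802.2913.

\bibitem{DSS} F.~Delyon, B.~Simon and B.~Souillard, \emph{From power pure
point to continuous spectrum in disordered systems}, Ann. Inst. H. Poincar\'e
Phys. Th\'eor. \textbf{42} (1985), 283--309.

\bibitem{Fu} H.~Furstenberg, \emph{Noncommuting random products}, Trans.
Amer. Math. Soc. \textbf{108} (1963), 377--428.

\bibitem{FK} H.~Furstenberg and H.~Kesten, \emph{Products of random
matrices}, Ann. Math. Statist. \textbf{31} (1960), 457--469.

\bibitem{HP} P.~D.~Hislop and O.~Post, \emph{Anderson localization for radial
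tree-like random quantum graphs}, Waves Random Complex Media \textbf{19}
(2009), 216--261. Statement numbers refer to arXiv:math-ph/0611022.

\bibitem{Ko} S.~Kotani, \emph{Lyapunov exponents and spectra for
one-dimensional random Schr\"odinger operators}, Contemp. Math. \textbf{50}
(1986), 277--286.

\bibitem{KS} H.~Kunz and B.~Souillard, \emph{Sur le spectre des op\'erateurs
aux diff\'erences finies al\'eatoires}, Comm. Math. Phys. \textbf{78} (1980),
201--246.

\bibitem{NS} K.~Naimark and M.~Solomyak, \emph{Eigenvalue estimates for the
weighted Laplacian on metric trees}, Proc. London Math. Soc. \textbf{80}
(2000), 690--724.

\bibitem{Ru} D.~Ruelle, \emph{Ergodic theory of differentiable dynamical
systems}, Publ. Math. IH\'ES \textbf{50} (1979), 27--58.

\bibitem{SW} B.~Simon and T.~Wolff, \emph{Singular continuous spectrum under
rank one perturbations and localization for random Hamiltonians}, Comm. Pure
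Appl. Math. \textbf{39} (1986), 75--90.

\bibitem{SS} A.~V.~Sobolev and M.~Solomyak, \emph{Schr\"odinger operators on
homogeneous metric trees: spectrum in gaps}, Rev. Math. Phys. \textbf{14}
(2002), 421--467.

\end{thebibliography}

\end{document}
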